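\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,a4wide}

\title{Deligne complexes and reducibility in subgroups of Artin--Tits groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{defi}{Definition}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{ex}[defi]{Example}
\newcommand{\gp}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
Farb and Mosher asked whether a finitely generated purely pseudo-Anosov group of mapping classes must be convex cocompact. Koberda, Mangahas and Taylor proved the analogous statement for right-angled Artin groups. We prove it for Artin--Tits groups of large type whose defining graph is sparse with respect to its labels, for instance planar with labels at least $7$. This yields an algorithm which decides whether a finitely generated subgroup contains a nontrivial reducible element, although subgroup membership is in general undecidable in these groups. The main step concerns subgroups acting freely on the Deligne complex. We show that this step fails, and that freeness of the action is undecidable, in a finite index subgroup of the four-strand braid group modulo its centre.
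\end{abstract}

\maketitle

\section{Introduction}
A braid is periodic, reducible or pseudo-Anosov, and Garside theory can tell which. Benardete, Gutierrez and Nitecki \cite{bgn} did this with the classical Garside structure, and Calvez \cite{calvez} with the dual one. One may ask the same question about all the elements of a subgroup at once: given finitely many braids, is some nontrivial product of them and their inverses reducible?

Behind this problem lies a question of Farb and Mosher \cite{fm}: is every finitely generated purely pseudo-Anosov subgroup of a mapping class group convex cocompact? The answer is positive for undistorted subgroups \cite{bbkl} and inside fibered hyperbolic $3$-manifold groups \cite{dkl}. Durham and Taylor \cite{dt} showed that convex cocompactness is equivalent to a property which makes sense in any finitely generated group. A finitely generated subgroup $H$ is \emph{stable} if it is undistorted and, for each $\lambda$, any two $\lambda$-quasigeodesics with the same endpoints in $H$ are uniformly close. The question can therefore be asked in Artin--Tits groups, where the closest result to ours is the following.

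\begin{thm}[Koberda--Mangahas--Taylor \cite{kmt}]\label{kmt}
Consider a right-angled Artin group whose defining graph is connected and not a join. A finitely generated subgroup is stable if and only if all its nontrivial elements have cyclic centralizer. Such a subgroup is free.
\end{thm}

We consider groups whose relations are braid relations instead of commutations. Let $\Gamma$ be a finite connected simple graph with at least three vertices, each edge $st$ carrying an integer $m_{st}\geqslant3$. The associated Artin--Tits group, said to be of \emph{large type}, is
$$A=\gp{\,s\in V(\Gamma)\mid \underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}}\ \text{ for each edge } st\,}.$$
An element is \emph{elliptic} if it is conjugate into $A_{st}=\gp{s,t}$ for some edge $st$. It is \emph{reducible} if it is elliptic or commutes with a conjugate of a standard generator. The analogues in $B_4$ of these two kinds of elements preserve a curve around three punctures and a curve around two punctures, respectively.

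\begin{defi}\label{sparse}
Let $d\geqslant 2$ be the maximal valence of $\Gamma$. For a subgraph $\Lambda$ put
$$\kappa(\Lambda)=\Bigl(1-\frac1d\Bigr)\sum_{st\in E(\Lambda)}\frac1{m_{st}-1}-\frac{|V(\Lambda)|-2}{2}.$$
We call $A$ \emph{sparse} if $\kappa(\Lambda)<0$ for every nonempty subgraph $\Lambda$ whose vertices all have valence at least $2$ in $\Lambda$.
\end{defi}

For example, $A$ is sparse when $\Gamma$ is:
\begin{itemize}
\item a triangle with labels $p,q,r$ such that $\frac1{p-1}+\frac1{q-1}+\frac1{r-1}<1$;
\item a cycle of length at least $5$;
\item a planar graph with all labels at least $7$;
\item any graph on $N$ vertices with all labels at least $N+2$.
\end{itemize}

The group $A$ acts on its Deligne complex $D$, recalled in Section \ref{deligne}, and the elliptic elements are those fixing a point. Our main result is:

\begin{thm}\label{main}
Let $A$ be sparse and let $H$ be a finitely generated subgroup of $A$.
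\begin{itemize}
\item[(a)] The orbit map $H\to D$ is a quasi-isometric embedding if and only if $H$ contains no nontrivial elliptic element.
\item[(b)] $H$ is stable if and only if it contains no nontrivial reducible element.
\end{itemize}
\end{thm}

Since $D$ is Gromov hyperbolic, a subgroup as in (a) is word hyperbolic and undistorted, has decidable membership problem, and all its finitely generated subgroups are quasiconvex. It need not be free (Example \ref{surface}). By contrast, Kazachkov \cite{kaz} has shown that as soon as $\Gamma$ contains a cycle, $A$ has a finitely generated free subgroup with undecidable membership problem. The reducibility problem can nevertheless be solved for all finitely generated subgroups.

\begin{thm}\label{algo}
Let $A$ be sparse. There is an algorithm which, given finitely many elements of $A$, decides whether the subgroup they generate contains a nontrivial elliptic element, and whether it contains a nontrivial reducible element. In particular, stability is decidable.
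\end{thm}

The triangle with labels $3,3,3$ is not sparse. Its group, of affine type $\widetilde A_2$, has finite index in the quotient of $B_4$ by its centre \cite{cc}. It shows that sparseness cannot simply be omitted.

\begin{thm}\label{affine}
The Artin--Tits group of type $\widetilde A_2$ has a distorted finitely generated subgroup with no nontrivial elliptic element. No algorithm decides whether a finitely generated subgroup of this group contains a nontrivial elliptic element.
\end{thm}

Our results stop short of braid groups themselves. The subgroups built for Theorem \ref{affine} are not purely pseudo-Anosov, and we settle neither the question of Farb and Mosher nor our opening question for $B_4$.

The proof of Theorem \ref{main}(a) runs as follows. The link in $D$ of a coset of $A_{st}$ maps onto the graph of a tiling of the hyperbolic plane by ideal polygons. Its finite subgraphs therefore have few edges, although all its vertices have infinite valence. It follows that the area of a finite complex immersed in $D/H$ is controlled by its Euler characteristic and its number of free edges. Now suppose that a geodesic travels far from an orbit of $H$. We fill in the excursion and fold the result. The folded complex is so thin that, at some distance from the orbit, it collapses to a graph. The geodesic then has to leave and return through the same place, which is impossible.

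The idea of deducing quasiconvexity from the Euler characteristic of immersed complexes is due to Wise \cite{wise} and Mart\'inez-Pedroza and Wise \cite{mpw}. Our inequality is similar to the uniform negative immersions of Louder and Wilton \cite{lw}. Here $D$ is not locally finite and $A$ does not act properly, so we give a complete argument.

Sections \ref{deligne} and \ref{proofmain} contain the inequality and the proof of Theorem \ref{main}. The last section proves Theorems \ref{algo} and \ref{affine}.

\section{The Deligne complex}\label{deligne}
Until Subsection \ref{fourstrands}, the group $A$ is sparse.

\subsection{Background}
The vertices of $D$ are the elements $g\in A$ (type $0$), the cosets $g\gp{s}$ (type $1$), and the cosets $gA_{st}$ with $st$ an edge of $\Gamma$ (type $2$). Simplices are chains under inclusion. We speak of $01$-, $02$- and $12$-edges according to the types of the endpoints. The base vertex $1\in A$ is denoted $o$.

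The link of a vertex of type $0$ is the barycentric subdivision of $\Gamma$. The link of a vertex of type $1$ is a complete bipartite graph, with at most $d$ vertices of type $2$. The link of $A_{st}$ is the barycentric subdivision of the graph $\mathcal L_{st}$ which has one edge for each $g\in A_{st}$, joining $g\gp{s}$ to $g\gp{t}$.

We use the following classical facts \cite{as,appel,cd}. The subgroup $A_{st}$ is the Artin--Tits group of the edge $st$, and $\mathcal L_{st}$ has girth $2m_{st}$. The group $A$ is torsion-free with solvable word problem, and $D$ is simply connected.

Give each triangle of $D$ the shape of a hyperbolic triangle with angle $\pi/2$ at the vertex of type $1$, angle $\pi/(2m_{st})$ at the vertex of type $2$, and $01$-edge of a fixed length $l$. Sparseness excludes triangles labelled $3,3,3$ in $\Gamma$. Hence for small $l$ all links have girth at least $2\pi$, and $D$ is CAT($-1$) \cite{crisp,mp}. We choose $l$ with $\cosh l$ algebraic. This metric is quasi-isometric to the combinatorial metric of the $1$-skeleton.

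A \emph{standard tree} is the fixed set of a conjugate of a standard generator. It is a convex union of $12$-edges. The stabilizer of a $12$-edge is a conjugate of some $\gp{s}$, and by exponent sums it contains just one conjugate of a standard generator. So each $12$-edge $e$ lies in exactly one standard tree $T_e$, and an element preserves $T_e$ if and only if it commutes with the corresponding conjugate.

\subsection{Finite subgraphs of the links}
The action on the hyperbolic plane used below is classical; see \cite{crisp,mp} for related descriptions of $\mathcal L_{st}$.

\begin{lem}\label{link}
Let $m=m_{st}$. If a finite subgraph $S$ of $\mathcal L_{st}$ has $V$ vertices and $E$ edges and contains a cycle, then
$$E-V\leqslant \frac{E}{m-1}-2.$$
\end{lem}

\begin{proof}
Tile the hyperbolic plane by reflecting a regular ideal $m$-gon in its sides. Let $\mathcal F$ be the graph formed by the ideal vertices and the sides of the tiles. Fix a side $e_0=[u,v]$ of a tile. Let $\rho$ be the rotation of this tile taking $v$ to $u$, and let $\iota$ be the half-turn preserving the tiling and reversing $e_0$. Put $s=\rho\iota$ and $t=\iota\rho$. Then $st=\rho^2$ and $ts=\iota\rho^2\iota$. Both alternating products of length $m$ equal $1$ if $m$ is even, and $\iota$ if $m$ is odd. So $A_{st}$ acts on $\mathcal F$.

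The orientation of the plane orders the edges at each vertex of $\mathcal F$ like the integers. The element $s$ fixes $u$ and shifts the edges at $u$ by one step. The element $t=\iota s\iota$ does the same at $v$, in the same direction. Thus
$$g\gp{s}\mapsto gu,\qquad g\gp{t}\mapsto gv,\qquad g\mapsto ge_0$$
defines a graph map $p:\mathcal L_{st}\to\mathcal F$ which is injective on the edges at each vertex.

We claim that $p$ is not injective on the vertices of a cycle. Successive edges of a cycle differ by right multiplication by $s^{k_i}$ or $t^{k_i}$, with $k_i\neq0$. The product of these elements is trivial, so $\sum k_i=0$. If the image of the cycle were embedded, it would bound a convex ideal polygon. It would then turn in the same direction at every vertex, and all the $k_i$ would have the same sign. This proves the claim.

Next, a set $U$ of $j\geqslant1$ vertices of $\mathcal F$ spans at most $\frac{m-1}{m-2}(j-1)$ edges. Indeed, each region enclosed by these edges is a union of tiles, of area at least $(m-2)\pi$, while the convex hull of $U$ has area at most $(j-1)\pi$. There are therefore at most $\frac{j-1}{m-2}$ such regions, and Euler's formula gives the bound.

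Let $n_w$ be the number of vertices of $S$ above the vertex $w$ of $\mathcal F$, and let $n=\max n_w$. By the claim, $n\geqslant2$. At most $\min(n_w,n_{w'})$ edges of $S$ lie above an edge $ww'$. Applying the previous bound to the sets $U_i=\{w: n_w\geqslant i\}$, we obtain
$$E\leqslant\sum_{i=1}^n\frac{m-1}{m-2}\,(|U_i|-1)=\frac{m-1}{m-2}\,(V-n)\leqslant\frac{m-1}{m-2}\,(V-2).$$
This is the required inequality.
\end{proof}

\subsection{The area of immersed complexes}
Let $H$ be a subgroup with no nontrivial elliptic element. It acts freely on $D$, so $D\to D/H$ is a universal covering. An \emph{immersed complex} is a finite complex $Y$ made of vertices, edges and triangles, with a map to $D/H$ which sends cells homeomorphically to cells and is injective on links. We write $|Y|$ for its number of cells, $a(Y)$ for its number of triangles, and $b_i(Y)$ for its Betti numbers. An edge is \emph{free} if it lies in exactly one triangle, and $f(Y)$ is the number of free edges. A \emph{collapse} removes a free edge together with its triangle.

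\begin{prop}\label{area}
There are constants $\varepsilon,C>0$, depending only on $A$, such that every immersed complex satisfies
$$\varepsilon\, a(Y)+\chi(Y)\leqslant b_0(Y)+C f(Y).$$
\end{prop}

\begin{proof}
First collapse all free $02$-edges. This removes at most $f(Y)$ triangles and at most doubles the number of free edges. Then delete the edges lying in no triangle, and the isolated vertices. This does not increase $b_0-\chi$. It is thus enough to prove $\varepsilon a+\chi\leqslant Cf$ when every cell lies in a triangle and every $02$-edge lies in two.

The link of a vertex $x$ of type $0$ is then the subdivision of a subgraph $\Lambda_x$ of $\Gamma$. The link of a vertex $z$ of type $2$ is the subdivision of a subgraph $S_z$ of some $\mathcal L_{st}$. Write $V_z$ and $E_z$ for its numbers of vertices and edges, and $m_z=m_{st}$. For a vertex $y$ of type $1$, let $q_y$ be the number of $01$-edges at $y$. There are $\sum V_z$ edges of type $12$, $\sum E_z$ edges of type $02$, and $2\sum E_z$ triangles. Hence
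$$\chi(Y)=-\sum_x\frac{|V(\Lambda_x)|-2}{2}-\sum_y\frac{q_y-2}{2}+\sum_z(1+E_z-V_z).$$

For a $12$-edge $e$, let $q_e$ be the number of triangles containing it. There are at most $d$ such edges at $y$, and each has $q_e\leqslant q_y$. If $f_y$ of them are free, then
$$q_y-2\geqslant\frac1d\sum_{e\ni y}(q_e-2)-f_y.$$
This is clear for $q_y\geqslant2$, and for $q_y=1$ it holds because $f_y\geqslant1$. Moreover $q_e$ is the valence of the corresponding vertex of $S_z$, so $\sum_{e\ni z}(q_e-2)=2(E_z-V_z)$. Therefore
$$\chi(Y)\leqslant-\sum_x\frac{|V(\Lambda_x)|-2}{2}+\sum_z\Bigl[1+\Bigl(1-\frac1d\Bigr)(E_z-V_z)\Bigr]+\frac{f(Y)}2.$$

If $S_z$ contains a cycle, Lemma \ref{link} and $d\geqslant 2$ bound the bracket by $(1-\frac1d)\frac{E_z}{m_z-1}$. Otherwise the bracket is at most $1$, and a leaf of $S_z$ gives a free edge at $z$. The edges of the graphs $S_z$ and the edges of the graphs $\Lambda_x$ both correspond to the $02$-edges of $Y$. We conclude that
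$$\chi(Y)\leqslant\sum_x\kappa(\Lambda_x)+\frac32f(Y).$$

Since $\Gamma$ is finite and $A$ is sparse, there is $\varepsilon>0$ such that $\kappa(\Lambda)+2\varepsilon|E(\Lambda)|\leqslant0$ for all the subgraphs in Definition \ref{sparse}. For the other subgraphs this expression is bounded, and if $\Lambda_x$ is one of them, there is a free edge at $x$. As $a(Y)=2\sum_x|E(\Lambda_x)|$, the result follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}
A nontrivial elliptic element has infinite order and bounded orbits. This gives one direction of (a). For the other, let $H$ be finitely generated with no nontrivial elliptic element. Choose a finite connected subgraph $Y_0$ of $D/H$, containing the image of $o$, such that $\pi_1Y_0\to H$ is onto. Its preimage $\Omega\subset D$ is connected and lies within bounded distance of $Ho$.

In the next two subsections, paths are edge paths and distances are combinatorial. The constants $C_1,C_2,C_3$ depend only on $A$ and $Y_0$.

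\subsection{From paths to immersed complexes}

\begin{lem}\label{fill}
Let $P$ be a path in $D$ with endpoints in $\Omega$. There is a connected immersed complex $Y$ containing $Y_0$, whose map to $D/H$ extends the inclusion of $Y_0$, such that:
\begin{enumerate}
\item[1)] $\pi_1Y_0\to\pi_1Y$ is onto;
\item[2)] the projection of $P$ to $D/H$ lifts to a path $\widehat P$ in $Y$ with endpoints in $Y_0$;
\item[3)] $|Y|\leqslant C_1(\operatorname{length}(P)+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Close up $P$ by a path $Q$ in $\Omega$, and take a van Kampen diagram $\Delta\to D$ of minimal area for this loop. Attach $\Delta$ to $Y_0$ along $Q$. Since $\Delta$ is simply connected and $Q$ is connected, the resulting complex satisfies 1) and 2).

Now fold. As long as two edges with a common vertex have the same image in $D/H$, identify them. Then identify triangles having the same boundary and the same image. These operations are surjective on fundamental groups and keep $Y_0$ embedded. They end with an immersed complex $Y$.

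An edge of $\Delta$ which is not on its boundary lies in two triangles. By minimality these have distinct images in $D$. They also have distinct images in $D/H$, because $H$ acts freely and preserves types. Thus every edge of $Y$ lying in fewer than two triangles belongs to $Y_0$ or to $\widehat P$. In particular $f(Y)\leqslant|Y_0|+\operatorname{length}(P)$. By 1),
\begin{equation}\label{chi}
\chi(Y)\geqslant1-b_1(Y_0).
\end{equation}
Proposition \ref{area} now bounds $a(Y)$ linearly in the length of $P$. Every cell of $Y$ lies in a triangle, in $Y_0$ or in $\widehat P$, so 3) follows.
\end{proof}

Since $D$ is not locally finite, the following needs a proof.

\begin{lem}\label{proper}
For each $r$, only finitely many $h\in H$ satisfy $\operatorname{dist}(o,ho)\leqslant r$.
\end{lem}

\begin{proof}
Apply Lemma \ref{fill} to a geodesic $P$ from $o$ to $ho$. The loop $\widehat P$ is homotopic in $Y$ to a loop in $Y_0$, and any such loop represents $h$. So $h$ is determined by the abstract complex $Y$, the inclusion of $Y_0$ and the path $\widehat P$. By 3) there are finitely many possibilities for these data.
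\end{proof}

\subsection{Geodesics stay close to the orbit}

\begin{prop}\label{qc}
Every geodesic with endpoints in $\Omega$ lies in a uniformly bounded neighborhood of $\Omega$.
\end{prop}

\begin{proof}
The \emph{height} of a vertex of $D$ is its distance to $\Omega$. Heights are $H$-invariant, so they are defined on any immersed complex. Let $\gamma$ be a geodesic with endpoints in $\Omega$, and let $x$ be a vertex of $\gamma$ of maximal height $R\geqslant1$.

On each side of $x$, follow $\gamma$ for a length $3R$, or up to its endpoint if this comes first, and then go to $\Omega$ by a shortest path. This gives two paths $P_-$ and $P_+$, which together form a path $P$ of length at most $8R$. We observe that
\begin{equation}\label{far}
\operatorname{dist}(v_-,v_+)\geqslant R\quad\text{for all vertices $v_\pm\in P_\pm$ of height at most $R/2$.}
\end{equation}
Indeed, if both lie on $\gamma$, they are on opposite sides of $x$, each at distance at least $R/2$ from it. A vertex on one of the two added paths is within $R$ of a point of $\gamma$ at distance $3R$ from $x$, and the remaining cases follow.

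Let $Y$ be given by Lemma \ref{fill}, so that $|Y|\leqslant C_2R$. Let $k$ be a positive integer, to be chosen independently of $\gamma$. We may assume $R\geqslant16k$.

\smallskip
\emph{Step 1: cutting $Y$ into slices.}
Let $L_p$ be the subcomplex of cells whose vertices all have height $p$. Put $N=\lfloor R/4k\rfloor$. For $0\leqslant j<N$, choose an integer $p_j$ with $2kj<p_j\leqslant2kj+k$ minimizing $|L_{p_j}|$. Then
$$1\leqslant p_j\leqslant R/2,\qquad p_j-p_{j-1}>k,\qquad \sum_j|L_{p_j}|\leqslant C_2R/k.$$
These levels cut $Y$ into subcomplexes $Z_0,\ldots,Z_N$. The slice $Z_j$ consists of the cells whose vertices have heights in $[p_{j-1},p_j]$, with the obvious convention for $j=0$ and $j=N$. Let $\partial Z_j$ be the union of the one or two levels bounding it.

In $Z_j$, collapse free edges not belonging to $\partial Z_j$ for as long as possible, and call the result $Z_j'$. Then $f(Z_j')\leqslant|\partial Z_j|$. Since $Y$ is connected, every component of $Z_j$ meets $\partial Z_j$, so also $b_0(Z_j')\leqslant|\partial Z_j|$. Proposition \ref{area} gives
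$$\varepsilon\,a(Z_j')+\chi(Z_j)\leqslant(1+C)\,|\partial Z_j|.$$
We add these inequalities and use \eqref{chi} together with $\chi(Y)=\sum\chi(Z_j)-\sum\chi(L_{p_j})$. This yields
$$\sum_ja(Z_j')\leqslant C_3R/k,$$
where $C_3$ does not depend on $k$. We now fix $k>24C_3$.

We also have $\sum|Z_j|\leqslant2C_2R$, and there are $N-1\geqslant R/8k$ indices with $0<j<N$. At most a third of them can exceed three times the average in either sum. Hence one of these indices satisfies
$$a(Z_j')\leqslant24C_3<k\qquad\text{and}\qquad|Z_j|\leqslant48C_2k.$$
Fix such a $j$. There is an integer $p$ with $p_{j-1}\leqslant p<p_j$ such that no triangle of $Z_j'$ has vertices of both heights $p$ and $p+1$.

\smallskip
\emph{Step 2: a separating edge.}
An edge of $Z_j$ outside $\partial Z_j$ lies in no triangle outside $Z_j$. So the collapses from $Z_j$ to $Z_j'$ can be performed in $Y$. They produce a deformation retract $Y'$ containing $Y_0$ and all the vertices. Each collapse replaces an edge by a path of length two. Thus $\widehat P$ is pushed to a path $P'$ in $Y'$, each of its edges in $Z_j$ being replaced by a path of length at most $K=2^{48C_2k}$.

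Let $\widetilde Y'$ be the universal cover of $Y'$. It maps to $D$, and $P'$ lifts to it so that the original vertices of $\widehat P$ map to those of $P$. By Lemma \ref{fill}, the preimage $\widetilde Y_0$ of $Y_0$ is connected and contains both endpoints of this lift. Let $\widetilde x$ be the vertex of the lift corresponding to $x$.

The edges of $\widetilde Y'$ joining heights $p$ and $p+1$ lie in no triangle. As $\widetilde Y'$ is simply connected, collapsing each component of their complement to a point gives a tree. Now $\widetilde x$ and $\widetilde Y_0$ lie in different components, so a single one of these edges separates them. Both halves of the lift of $P'$ must cross this edge.

Consequently $P_-$ and $P_+$ contain vertices of height at most $p_j\leqslant R/2$ which are at distance at most $2K$. By \eqref{far}, $R\leqslant2K$.
\end{proof}

We can now finish the proof of (a). By Proposition \ref{qc}, there is $r$ such that every vertex of a geodesic from $o$ to $ho$ lies within $r$ of $Ho$. So $h$ is a product of at most $\operatorname{dist}(o,ho)$ elements of $H$, each moving $o$ by at most $2r+1$. By Lemma \ref{proper} these belong to a fixed finite set. The word length of $h$ is therefore bounded linearly by $\operatorname{dist}(o,ho)$. The opposite inequality holds for any action. \hfill$\Box$

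\begin{ex}\label{surface}\rm
Let $\Gamma$ be a hexagon with all labels equal to $m$, and let $W$ be its Coxeter group. Colouring the generators alternately gives a map from $W$ onto the dihedral group of order $2m$. Its kernel $G$ is a closed hyperbolic surface group. Orient each edge of the Cayley graph of $W$ towards the endpoint whose image in the dihedral group is longer. Every $2m$-gon then spells a defining relation of $A$.

Reading along paths thus gives a homomorphism $G\to A$, and an equivariant map to $D$ from the complex built in the same way from $W$. This map sends each link either isomorphically onto a link or onto a closed geodesic of length $2\pi$. It is therefore a local isometry, and hence an isometric embedding. So $G$ is a subgroup of $A$ with no nontrivial elliptic element.
\end{ex}

\subsection{Standard trees and stability}
We return to the CAT($-1$) metric. Fix a finite generating set of $H$, with word length $|\cdot|$, and assume that the orbit map is a quasi-isometric embedding. Then $Ho$ is quasiconvex. Let $\operatorname{pr}:D\to Ho$ be a nearest point projection, which is coarsely Lipschitz.

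\begin{lem}\label{trees}
There is an integer $k$, computable from the quasi-isometry constants, with the following property. Let $\mathcal E$ be the finite set of $12$-edges which are faces of open cells met by the segments $[o,ho]$ with $h\in H$ and $|h|=k$. Then exactly one of the following holds:
\begin{enumerate}
\item[1)] some $h\in H$ with $0<|h|\leqslant|\mathcal E|$ preserves $T_e$ for some $e\in\mathcal E$;
\item[2)] the sets $\operatorname{pr}(T)$, for $T$ a standard tree, have uniformly bounded diameter.
\end{enumerate}
In the second case $H$ contains no nontrivial reducible element.
\end{lem}

\begin{proof}
If a nontrivial $h\in H$ preserves $T$, then all the points $h^no$ are at the same distance from $T$, so $\operatorname{pr}(T)$ is unbounded. Since $H$ has no nontrivial elliptic element, this proves the last assertion. It also shows that 1) and 2) exclude each other.

Suppose that 2) fails. In a hyperbolic space, a geodesic whose endpoints have distant projections to a quasiconvex set passes near both projections. By convexity of standard trees and the Morse lemma, there is thus a computable constant $r$ with the following property. For arbitrarily large $n$, there are a standard tree $T$ and a word geodesic $h_0,\ldots,h_n$ in $H$ such that all the points $h_io$ lie within $r$ of $T$.

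Choose $\eta>0$ so that any point within $\eta$ of the midpoint of an edge $e$ lies in an open cell having $e$ as a face. In a CAT($-1$) space, two long segments with nearby endpoints are exponentially close in their middle parts. Hence there is a computable $L$ such that a segment of length at least $L$, with endpoints within $r$ of $T$, passes within $\eta$ of the midpoint of an edge of $T$. Choose $k$ so that $|h|=k$ implies $\operatorname{dist}(o,ho)\geqslant L$.

Take $n\geqslant|\mathcal E|+k$. For $0\leqslant i\leqslant|\mathcal E|$, the segment $[h_io,h_{i+k}o]$ shows that $T$ contains an edge $h_ie_i$ with $e_i\in\mathcal E$. Two of the $e_i$ coincide, say $e_i=e_j=e$ with $i<j$. Then $h_iT_e=T=h_jT_e$, so $h_i^{-1}h_j$ satisfies 1).
\end{proof}

Let $D^*$ be obtained from $D$ by coning off every standard tree. Martin and Przytycki \cite{mp} proved that, for a two-dimensional Artin--Tits group with hyperbolic Coxeter group, $D^*$ is hyperbolic and the action on it is acylindrical. This applies to every group of large type with no triangle labelled $3,3,3$, and so to $A$. Abbott and Manning \cite{am} proved that if a finitely generated group acts acylindrically on a hyperbolic space, then a finitely generated subgroup whose orbit map is a quasi-isometric embedding is stable.

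\medskip
\textit{Proof of Theorem \ref{main}(b).}
Suppose that $H$ has no nontrivial reducible element. By (a), Lemma \ref{trees} applies, and its case 2) holds. So $\operatorname{pr}$ extends to a coarsely Lipschitz map from $D^*$ to $Ho$, the latter carrying the metric of $D$. This map is the identity on $Ho$. The orbit map $H\to D^*$ is therefore a quasi-isometric embedding, and $H$ is stable.

Conversely, each $A_{st}$ is virtually the product of $\mathbb Z$ and a nonabelian free group. It follows that every nontrivial reducible element has a nontrivial power in a subgroup $\mathbb Z^2$. Such an element cannot lie in a stable subgroup, whose elements of infinite order are Morse. \hfill$\Box$

\section{Deciding the reducibility of subgroups}

\subsection{The sparse case, proof of Theorem \ref{algo}}

\begin{lem}\label{geodesics}
Given $g\in A$, one can compute the CAT($-1$) geodesic $[o,go]$.
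\end{lem}

\begin{proof}
Enumerate the broken geodesics from $o$ to $go$. Each is described by a finite chain of triangles, named by words in the generators, and by break points with algebraic coordinates in the hyperboloid model. The geodesic is in this list: between two consecutive vertices of $D$, it unfolds to a hyperbolic segment with algebraic endpoints. It remains to recognize it, by checking that the angle at every break point is at least $\pi$.

Away from the vertices of type $2$, this only requires the word problem and computations with real algebraic numbers. At a vertex of type $2$ we also need distances in $\mathcal L_{st}$. These are determined by membership in finite products $\gp{s}\gp{t}\gp{s}\cdots$ and $\gp{t}\gp{s}\gp{t}\cdots$, which are rational subsets of $A_{st}$. Membership in rational subsets is decidable in every group which is virtually the product of $\mathbb Z$ and a finitely generated free group (see \cite{lohrey}).
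\end{proof}

The following test for quasi-isometric embeddings goes back to Kapovich \cite{kapovich}. By the local-to-global theorem \cite{cdp}, there are computable functions $K(\lambda)$ and $\lambda'(\lambda)$ such that every $K(\lambda)$-local $(\lambda,\lambda)$-quasigeodesic in $D$ is a $(\lambda',\lambda')$-quasigeodesic. Say that $\lambda$ is \emph{admissible} for $H$ if
$$|h|/\lambda-\lambda<\operatorname{dist}(o,ho)<\lambda|h|+\lambda\qquad\text{for all $h\in H$ with $|h|\leqslant K(\lambda)$.}$$
Balls in $H$ can be computed using the word problem of $A$. So by Lemma \ref{geodesics}, the admissible integers can be enumerated. One exists if and only if the orbit map is a quasi-isometric embedding, and it then provides explicit constants.

Given generators of $H$, proceed as follows.
\begin{itemize}
\item[1.] Search in parallel for a nontrivial element of $H$ conjugate into some $A_{st}$, and for an admissible integer. By Theorem \ref{main}(a), exactly one of the two searches succeeds.
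\item[2.] If the first succeeds, report a nontrivial elliptic, and hence reducible, element.
\item[3.] If the second succeeds, there is no nontrivial elliptic element. Compute the set $\mathcal E$ of Lemma \ref{trees}. For each $e\in\mathcal E$ and each $h\in H$ with $0<|h|\leqslant|\mathcal E|$, test whether $h$ commutes with the generator of the stabilizer of $e$.
\item[4.] If one of these tests succeeds, report a nontrivial reducible element. Otherwise there is none, and $H$ is stable.
\end{itemize}
Step 4 is justified by Lemma \ref{trees} and Theorem \ref{main}(b). This proves Theorem \ref{algo}. \hfill$\Box$

\subsection{Four strands, proof of Theorem \ref{affine}}\label{fourstrands}
Now let $A$ be of type $\widetilde A_2$. Consider a sphere with punctures $1,2,3$ on the equator and $4,5$ at the poles. The half-twists along the three equatorial arcs identify $A$ with a finite index subgroup of its mapping class group \cite{cc}.

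Every essential curve cuts off a pair of punctures, and distinct disjoint curves cut off disjoint pairs. Each $A_{st}$ preserves a curve cutting off $\{4,5\}$, and contains the Dehn twist about it. Call one such curve $\xi$. Every elliptic element preserves some curve cutting off $\{4,5\}$.

The six meridian arcs joining $1,2,3$ to the poles are surrounded by six curves, whose disjointness graph is a hexagon $C_6$. Add $\xi$ to this family. Then add two more curves cutting off $\{1,4\}$, each crossing all the other curves; they can be obtained by applying large powers of a pure pseudo-Anosov class.

We use the following results of Koberda \cite{koberda} and Runnels \cite{runnels}. Large enough powers of the Dehn twists about finitely many distinct curves generate the right-angled Artin group of their disjointness graph. Moreover, an element given by a cyclically reduced word is pseudo-Anosov on each nonannular component, and a nontrivial twist on each annular component, of the subsurface filled by the curves occurring in that word. In particular it preserves no curve crossing one of them.

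For our nine curves, taking powers which lie in $A$, we obtain a subgroup of pure mapping classes
$$G=A(C_6)*\gp{x}*\gp{y}*\gp{z}\leqslant A.$$
Here $A(C_6)$ is the right-angled Artin group of the hexagon, and $x$ is a power of the twist about $\xi$. A curve cutting off $\{4,5\}$ crosses each of the nine curves, unless it is that curve. Hence the elliptic elements of $G$ are exactly the conjugates in $G$ of the powers of $x$.

By Kazachkov's theorem \cite[Theorem 1.1]{kaz}, $A(C_6)$ has a finitely generated subgroup $H$ with undecidable membership problem. It has no nontrivial elliptic element. It is distorted in $A$, since otherwise the solution to the word problem of $A$ would decide membership. This is the first assertion of the theorem.

For $w\in A(C_6)$, put
$$u=z\,xy\,z^{-1},\qquad v=wz\,y\,z^{-1}w^{-1},\qquad H_w=\gp{H,u,v}.$$
If $w\in H$, then $H_w$ contains the nontrivial elliptic element $zxz^{-1}$.

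Suppose that $w\notin H$, and consider a nontrivial cyclically reduced element of the abstract free product $H*\gp{u}*\gp{v}$. If it lies in a factor, its image in $G$ is nontrivial and conjugate into $A(C_6)$, $\gp{xy}$ or $\gp{y}$, so it is not elliptic. Otherwise its image is conjugate to a nonempty product
$$\prod_i z\,b_i\,z^{-1}c_i,\qquad 1\neq b_i\in\gp{x,y},\quad c_i\in A(C_6).$$
Each $c_i$ belongs to $H\setminus\{1\}$, to $w^{-1}(H\setminus\{1\})w$, to $Hw$ or to $w^{-1}H$, and so is nontrivial. This product is cyclically reduced in the free product $G$ and involves $z$. It is therefore not conjugate into $\gp{x}$.

Thus $H_w$ contains a nontrivial elliptic element if and only if $w\in H$, which is undecidable. \hfill$\Box$

\end{document}
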